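\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pc}{\check p}
\newcommand{\qc}{\check q}
\newcommand{\vc}{\check v}
\newcommand{\G}{\mathbf G}
\newcommand{\Gc}{\check{\mathbf G}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\e}{\epsilon}
\newcommand{\br}[2]{\langle #1|#2\rangle}

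\begin{document}

\title[Dual integrals of motion as expansions of one function]
{Dual integrals of motion of quantum toroidal algebras as expansions of one function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum toroidal algebras of $\gl_m$ and $\gl_n$ act on a common Fock space, and their integrals of motion commute by a theorem of Feigin, Jimbo and Mukhin. We prove that the two families of integrals of the first kind are coefficients of the expansions of one function at zero and at infinity. The identity holds for all $m,n$, on the whole Fock space, and to all orders in $q^{-1}$. It comes from an analytic continuation in the number of integration variables, and it implies the commutativity of the two families.
\end{abstract}

\maketitle

\section{Introduction}

When two families of Hamiltonians of different origin commute, one expects a formula which recovers one family from the other. For the Gaudin models of $\gl_m$ and $\gl_n$, such a formula is the generalized Capelli identity of Mukhin, Tarasov and Varchenko \cite{MTV}.

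For the quantum KdV system the expected formula is analytic. Bazhanov, Lukyanov and Zamolodchikov introduced a transfer matrix whose Taylor coefficients are the non-local integrals of motion. They argued that the local integrals appear in its expansion at infinity, which goes in fractional powers of the spectral parameter \cite[(55), (66)]{BLZ}.

\smallskip

Both KdV families have deformations \cite{FKSW}, \cite{KS}, which come from quantum toroidal algebras \cite{FJM1}. The general picture was found by Feigin, Jimbo and Mukhin \cite{FJM}. They let the quantum toroidal algebras $\E_m$ and $\check\E_n$ act on one Fock space, and showed by computing commutators that the integrals of motion $\G_{\mu,M}$ of $\E_m$ commute with the integrals $\Gc_{\nu,N}$ of $\check\E_n$. They posed the problem of relating these families in the manner of \cite{BLZ}, and asked for a conceptual reason for the duality. Commutativity has since been proved in type $D$ as well \cite{JK}. To our knowledge no such relation has been found, even for $m=1$.

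\smallskip

In this paper we obtain the relation for all $m,n\ge1$. Let $p$ and $\pc$ be the elliptic parameters of the two families, and put $\bT_\mu(w)=\sum_{M}w^M\G_{\mu,M}$. We show that this series continues to the whole $w$ plane, and that as $k\to+\infty$
\[
\bT_\mu(\pc^{-k}w)\ \sim\ -\sum_{N\ge1}p^{N(k-1)}\gamma_{\mu-N}\,\Gc_N(w)
\ +\ (\text{other exponentials in }k),
\]
see Theorem \ref{thm:main}. Here the $\gamma_\mu$ are theta constants, and $\Gc_N(w)$ is the generating function of the dual integrals $\Gc_{\nu,N}$ with fixed $N$. The exponentials $p^{Nk}$ play the role of the fractional powers in \cite{BLZ}. It follows that on each weight space the two families have the same linear span, which gives a new proof that they commute.

The mechanism is an interpolation. Both families are integrals of the same vertex operator, against two measures which do not involve $q$. There is a matrix of functions $\bH_{i,j}(z)$ whose values at $z=\pc^M$ give the first family and whose values at $z=p^{-N}$ give the second (Theorem \ref{thm:core}). For $m=n=1$ this comes from the duality of Macdonald polynomials. The main work is a reduction to that case, which fuses the columns of an $m\times n$ array in both integrals at once.

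Some ingredients have appeared before. For $m=n=1$, the vacuum expectation value of $\G_{\mu,M}$ is, up to a simple factor, the deformed Schur index, which Hatsuda evaluated by Macdonald polynomials \cite{H}. Expanding a matrix integral in an exponential of its rank is the idea of giant graviton expansions, see \cite{GL}. The two specializations of symmetric functions which we compare are combined in the super Macdonald polynomials of \cite{SV}. Our reduction uses a shuffle product in the sense of \cite{FO} and difference operators similar to those of \cite{GKLO}.

\smallskip

The statements about $\bT_\mu$ and $\bH_{i,j}$ hold coefficientwise in $q^{-1}$, with the other parameters fixed. The integrals of motion are convergent series in $q^{-1}$, so each family determines the other completely. We do not claim that the series for $\bH_{i,j}(z)$ converges at other values of $z$, and we do not treat the conformal limit $q\to1$. We consider only the integrals of the first kind in the terminology of \cite{FJM}.

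\smallskip

Section \ref{sec:prel} fixes notation for currents and special functions. In Section \ref{sec:IM} we write both families in terms of one vertex operator. Section \ref{sec:main} contains the main results. The proofs occupy four appendices: normal ordering in Appendix \ref{app:A}, fusion of columns in Appendix \ref{app:B}, interpolation in Appendix \ref{app:C}, and the expansion at infinity in Appendix \ref{app:D}.

\bigskip
\noindent{\it Notation.}\quad
The independent parameters are $q,q_1,\qc_1$. We put
\[
q_2=q^2,\quad q_3=(q_1q_2)^{-1},\quad \qc_3=(\qc_1q_2)^{-1},\quad
d=qq_1,\quad \check d=q\qc_1,\quad p=\qc_1^{\,n},\quad \pc=q_1^m .
\]
We assume that $|q_1|,|\qc_1|,|q_3|,|\qc_3|<1$, and that $p^a\pc^b\neq1$ for integers $(a,b)\ne(0,0)$. In this region the integrals of \cite{FJM} are taken over unit circles; elsewhere they are defined by analytic continuation. We write $\theta_p(x)=(x;p)_\infty(p/x;p)_\infty$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$. Unless stated otherwise, row indices $i,k$ run from $0$ to $m-1$, and column indices $j,l$ from $0$ to $n-1$.

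\section{Preliminaries}\label{sec:prel}

\subsection{Fock space and currents}
The Fock space of \cite{FJM} is $\C[a^{i,j}_{-r}]_{r>0}\otimes\C[\Z^{mn}]$, where
\[
[a^{i,j}_r,a^{k,l}_s]=\delta_{i,k}\delta_{j,l}\delta_{r+s,0}[r]^2/r .
\]
The operator $\partial_{i,j}$ reads the $(i,j)$ coordinate in $\Z^{mn}$. The invertible operator $e^{\e_{i,j}}$ raises it by one, and distinct $e^{\e_{i,j}}$ anticommute. The indices of these operators are periodic. The degree is the oscillator degree plus $\frac12\sum\partial_{i,j}^2$.

We fix a joint eigenspace $W$ of the degree and of the operators $\se_i=\sum_j\partial_{i,j}$, $\check\se_j=-\sum_i\partial_{i,j}$. It is finite dimensional and is preserved by the integrals of motion. In place of the spectral parameters $u_j,\check u_i$ of the two actions we use the numbers
\[
v_j=u_jq^{\check\se_j}|_W,\qquad \vc_i=\check u_iq^{\se_i}|_W .
\]
We assume that $v_j/v_l\notin\pc^{\Z}$ for $j\ne l$, and $\vc_i/\vc_k\notin p^{\Z}$ for $i\ne k$.

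For $r>0$ put $(Sa_r)^{i,j}=q_1^ra_r^{i+1,j}$ and $(Ta_r)^{i,j}=\qc_1^{\,r}a_r^{i,j+1}$, and define
\begin{gather*}
\sa_{-r}=\frac{a_{-r}}{[r]},\qquad
\sa_r=-\frac{q_2^r}{[r]}\,\frac{(q_2^{-r}-S)(q_2^{-r}-T)}{(1-S)(1-T)}\,a_r,\\
\sa^{i,j}(x)=\sum_{r\neq0}\sa_r^{i,j}\,(q_1^{-i}\qc_1^{-j}x)^{-r}\qquad(i,j\in\Z).
\end{gather*}
The dressed currents of $\E_m$ are $\bF_i(x)=\sum_ju_j^{\delta_{i,0}}:e^{\bB^{i,j}(x)}:V^{i,j}(x)$, where
\begin{align}
\bB^{i,j}(x)&=\sa^{i,j}(q_1^ix)-\sa^{i-1,j}(q_1^ix),\label{B}\\
V^{i,j}(x)&=e^{-\e_{i-1,j}}e^{\e_{i,j}}\,q^jx\,(q^jd^ix)^{\partial_{i,j}}(q^jd^{i'}x)^{-\partial_{i-1,j}}\label{V}\\
&\qquad\times q^{\sum_{l<j}(\partial_{i-1,l}-\partial_{i,l})}\,
d^{(i'-1/2)\se_{i-1}-(i+1/2)\se_i}.\notag
\end{align}
Here $i'=i$ for $i\neq0$, and $0'=m$. For $m=1$, formula \eqref{V} is replaced by $V^{0,j}=d^{-\partial_{0,j}}$. The identity $(1-T)^{-1}=(1-p^r)^{-1}\sum_{l=0}^{n-1}T^l$ turns \eqref{B} into the formula of \cite[Section 4.1]{FJM}.

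By \emph{transposition} we mean exchanging $m$ with $n$, rows with columns, and checked with unchecked symbols, and changing the signs of $a_r,\e,\partial$. The currents of $\check\E_n$ are the transposes of the $\bF_i$. The field $\sa$ only changes sign under transposition, so it serves both algebras.

\subsection{Alphabets}
An \emph{alphabet} $Z$ is a finite collection of points $x\in\C^\times$ with multiplicities $n_x\in\Z$. Alphabets are added and subtracted as divisors, and $cZ$ is obtained by multiplying all points by $c$. Put
\[
|Z|=\sum n_x,\qquad \det Z=\prod x^{n_x},\qquad \pi_r(Z)=\sum n_xx^r .
\]
We extend $\br ab=1-a/b$, $(a|b)_p=(a/b;p)_\infty$ and $\chi(a,b)=-a/b$ to alphabets, multiplicatively in each argument. Thus $\br AB=\chi(A,B)\br BA$. For a set of variables $X=\{x_1,\dots,x_M\}$ we put
\[
[dX]_p=\frac{(p;p)_\infty^M}{M!}\prod_{a\ne b}(x_a/x_b;p)_\infty\prod_a\frac{dx_a}{2\pi\sqrt{-1}\,x_a}.
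\]

\subsection{Special functions}
The Kronecker function
\[
\sk_p(v,z)=\frac{(p;p)_\infty^2\,\theta_p(vz)}{\theta_p(v)\theta_p(z)}
\]
equals $\sum_{s\in\Z}z^s/(1-vp^s)$ for $|p|<|z|<1$. It is symmetric, it satisfies $\sk_p(v,pz)=v^{-1}\sk_p(v,z)$, and $(1-z)\sk_p(v,z)\to1$ as $z\to1$.

For $c\in\Z^n$ put
\[
\Phi^c(w)=\prod_j\frac1{(\pc^{c_j}v_jw;\pc)_\infty},\qquad
\phi^c_j(z)=\sum_{t\ge c_j}r_{j,t}z^t ,
\]
where $r_{j,t}$ is the value of $(1-v_j\pc^tw)\Phi^c(w)$ at $w=v_j^{-1}\pc^{-t}$. We omit $c$ when $c=0$. Explicitly,
\[
\phi_j(z)=\frac1{(\pc;\pc)_\infty}\sum_{t\ge0}
\frac{(-z)^t\,\pc^{t(t+1)/2}}{(\pc;\pc)_t\prod_{l\ne j}(\pc^{-t}v_l/v_j;\pc)_\infty}.
\]
For $n=1$ this is $\phi(z)=(\pc z;\pc)_\infty/(\pc;\pc)_\infty$. The transposed functions, built from $p$ and the $\vc_i$, are denoted by $\check\Phi,\check\phi_i,\check\phi$.

If $c_*=\min c_j$, then $\Phi^c(w)/\Phi(\pc^{c_*}w)$ is a polynomial $\sum_bP_bw^b$. Hence
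\begin{equation}\label{shift}
\phi_j^c(z)=\sum_bP_b\,(\pc^{-b}z)^{c_*}\,v_j^{-b}\phi_j(\pc^{-b}z).
\end{equation}

\begin{lem}\label{lem:phi}
For every $M\in\Z$, the sum $\sum_jv_j^M\phi^c_j(\pc^M)$ is the coefficient of $w^M$ in the Taylor series of $\Phi^c(w)$. For $|z|>1$ and generic $\tau$ we have
\begin{equation}\label{bil}
\sum_{s\in\Z}z^{-s}\Phi^c(\tau\pc^s)=\sum_j\phi_j^c(z)\,\sk_{\pc}(\tau v_j,1/z).
\end{equation}
\end{lem}
\begin{proof}
On circles $|w|=R|\pc|^{-t}$ which avoid the poles, $\Phi^c$ decays faster than any power as $t\to\infty$. The residue theorem gives the first claim, and also $\Phi^c(w)=\sum_{j,t}r_{j,t}/(1-v_j\pc^tw)$. Summing over $s$ gives \eqref{bil} for $1<|z|<|\pc|^{-1}$. The left side converges for all $|z|>1$, so the identity continues to that region.
\end{proof}

\section{Integrals of motion}\label{sec:IM}

\subsection{Definition}
Identify the parameters as in \cite[Theorem 4.2]{FJM}. For $m\ge2$, the integral of motion of \cite[Proposition 4.1]{FJM} with labels $(\mu,M)$ is then the average over $|x_{i,a}|=1$ of
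\begin{align}
&\bF_1(x_{1,1})\cdots\bF_1(x_{1,M})\ \cdots\ \bF_m(x_{m,1})\cdots\bF_m(x_{m,M})\label{FJM}\\
&\times\frac{\prod_{i=1}^m\prod_{a<b}(x_{i,a}/x_{i,b})\,\theta_p(x_{i,b}/x_{i,a})\,\theta_p(q_2x_{i,b}/x_{i,a})}
{\prod_{a,b}\theta_p(q_1x_{1,b}/x_{m,a})\prod_{i=1}^{m-1}\theta_p(q_3^{-1}x_{i+1,b}/x_{i,a})}\notag\\
&\times\sum_\beta p^{(\beta,\beta)/2}\prod_i\Bigl(\vc_i\prod_a\frac{x_{i+1,a}}{x_{i,a}}\Bigr)^{\beta_i}.\notag
\end{align}
Here $\bF_m=\bF_0$, $x_{m,a}=x_{0,a}$, and $\beta$ runs over the vectors in $(\Z-\mu/m)^m$ with zero sum. For $m=1$ the last two lines are replaced by
\[
\prod_{a<b}\frac{\theta_p(x_b/x_a)\,\theta_p(q_2x_b/x_a)}{\theta_p(q_1^{-1}x_b/x_a)\,\theta_p(q_3^{-1}x_b/x_a)},
\]
see \cite[Section 3.3]{FJM1}. Up to scalars these operators are the Taylor coefficients of the transfer matrices of $\E_m$, so they commute with each other \cite{FJM1}, \cite{FJM}. The dual integrals are their transposes.

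\subsection{Two functionals}
A \emph{charge} is an integer $m\times n$ matrix $D$ with zero row and column sums. A \emph{test function} of charge $D$ is a polynomial $\xi$ in the symbols $\pi_r(Z_{i,j})$, $r\neq0$, and $(\det Z_{i,j})^{\pm1}$. Its value $\xi[Z]$ on a matrix of alphabets is given by substitution if $|Z_{i,j}|=D_{i,j}$ for all $i,j$, and is zero otherwise. Sums of test functions of different charges are evaluated termwise.

Let $X_0,\dots,X_{m-1}$ be sets of $M\ge1$ variables each. For a splitting $X_i=\sum_jX_{i,j}$ into subsets, put $X_{m,j}=\pc X_{0,j}$, $X_m=\pc X_0$ and $Z_{i,j}=X_{i,j}-X_{i+1,j}$. Define
\begin{align}
I_M(\xi;\tau)=\int&\prod_i\frac{[dX_i]_p}{(X_{i+1}|X_i)_p}\,
\frac{\theta_p(\tau\vc_i\det(X_{i+1}-X_i))}{\theta_p(\tau\vc_i)}\label{I}\\
&\times\sum_{\rm splittings}\ \prod_jv_j^{|X_{0,j}|}\ \prod_i\prod_{l<j}\br{Z_{i,l}}{X_{i,j}}^{-1}\ \xi[Z].\notag
\end{align}
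The variables of $X_i$ lie on the circle of radius $|\pc|^{i/m}$. The poles in the second line are cancelled by the measure.

Dually, let $Y_j=\sum_iY_{i,j}$ consist of $N\ge1$ variables on the circle of radius $|p|^{j/n}$. Put $Y_{i,n}=pY_{i,0}$, $Y_n=pY_0$ and $Z_{i,j}=Y_{i,j+1}-Y_{i,j}$. Define
\begin{align}
\check I_N(\xi;\tau)=\int&\prod_j\frac{[dY_j]_{\pc}}{(Y_{j+1}|Y_j)_{\pc}}\,
\frac{\theta_{\pc}(\tau v_j\det(Y_{j+1}-Y_j))}{\theta_{\pc}(\tau v_j)}\label{Ic}\\
&\times\sum_{\rm splittings}\ \prod_i\vc_i^{|Y_{i,0}|}\ \prod_j\prod_{k<i}\br{Z_{k,j}}{Y_{i,j}}\ \rho[Z]\,\xi[Z].\notag
\end{align}
Let transposition change the sign of $Z$. Then \eqref{Ic} is the transpose of \eqref{I}, except for the factor
\begin{equation}\label{rho}
\rho[Z]=\prod_{k<i,\ l<j}\chi(Z_{i,l},Z_{k,j})
=(-1)^{\sigma}\prod_{i,j}(\det Z_{i,j})^{\sum_{l<j}D_{i,l}-\sum_{k<i}D_{k,j}},
\end{equation}
where $D_{i,j}=|Z_{i,j}|$ and $\sigma=\sum_{k<i,\,l<j}D_{i,l}D_{k,j}$.

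\subsection{The common vertex operator}
Extend $Z$ to $\Z^2$ by $Z_{i+m,j}=\pc Z_{i,j}$ and $Z_{i,j+n}=pZ_{i,j}$. Put
\begin{align*}
\Omega[Z]&=\exp\Bigl(-\sum_{r>0}\frac{q_2^{-r}}r\sum_{i,j}\pi_{-r}(Z_{i,j})\sum_{k=i}^\infty\sum_{l=j}^\infty\pi_r(Z_{k,l})\Bigr),\\
Q&=\sum_{i,j}\frac{i+j+2}2D_{i,j}^2-\sigma+\sum_{i,j}\partial_{i,j}\Bigl((i+j)D_{i,j}-\sum_{k>i}D_{k,j}-\sum_{l>j}D_{i,l}\Bigr).
\end{align*}
Let $\sa[Z]$ be the sum of $\sa^{i,j}(x)$ over all $i,j$ and $x\in Z_{i,j}$, with multiplicities. Let $e^D$ be the product of the $e^{D_{i,j}\e_{i,j}}$ taken row by row. Define
\[
\cV[Z]=\Omega[Z]:e^{\sa[Z]}:(-1)^{\frac12\sum D_{i,j}^2}\,e^D\,q^Q\prod_{i,j}(\det Z_{i,j})^{\partial_{i,j}-\sum_{l<j}D_{i,l}},
\]
and set
\[
\G_M(\tau)=I_M(\cV;\tau),\qquad \Gc_N(\tau)=\check I_N(\cV;\tau),\qquad
\Theta(\tau)=\prod_i\theta_p(\tau\vc_i)=\sum_{\mu\in\Z}\gamma_\mu\tau^\mu .
\]

\begin{prop}\label{prop:IM}
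Write
\[
\Theta(\tau)\,\G_M(\tau)=\sum_{\mu\in\Z}\tau^\mu\G_{\mu,M},\qquad
\prod_j\theta_{\pc}(\tau v_j)\cdot\Gc_N(\tau)=\sum_{\nu\in\Z}\tau^\nu\Gc_{\nu,N}.
\]
Then $\G_{\mu,M}$ is a non-zero scalar multiple of the integral of motion \eqref{FJM}. Likewise, $\Gc_{\nu,N}$ is a non-zero scalar multiple of the dual integral with labels $(\nu,N)$.
\end{prop}

The proof is in Appendix \ref{app:A}. The normalization of the integrals is left open in \cite{FJM} for general $m$, and we fix it by this proposition.

From now on we fix $q_1,\qc_1,v_j,\vc_i$ and use the basis of $W$ given by monomials in the $\sa_{-r}^{i,j}$. Each matrix element of $\cV$ is $\Omega$ times a Laurent polynomial in $q$ whose coefficients are test functions. The expansion of $\Omega$ in $q^{-1}$ also has test functions as coefficients, and it converges uniformly on the contours. So the integrals of motion are convergent Laurent series in $q^{-1}$, which can be computed term by term.

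\section{The relation between the two families}\label{sec:main}

\subsection{Interpolation}
The first result concerns arbitrary test functions and does not involve $q$.

\begin{thm}\label{thm:core}
For every test function $\xi$ there are rational functions $R_{a,b}(z)$, $a,b\ge0$, almost all zero and with poles in $\{0,\infty\}\cup p^\Z\pc^\Z$, with the following property. The functions
\begin{equation}\label{H}
H_{i,j}(z)=\sum_{a,b}R_{a,b}(z)\ v_j^{-a}\phi_j(\pc^{-a}z)\ \vc_i^{-b}\check\phi_i(p^{-b}z^{-1})
\end{equation}
are regular at $z=\pc^M$ and $z=p^{-N}$ for all $M,N\ge1$, and identically in $\tau$
\begin{align}
I_M(\xi;\tau)&=(1-\pc^M)\sum_{i,j}v_j^M\,\sk_p(\tau\vc_i,\pc^M)\,H_{i,j}(\pc^M),\label{int1}\\
\check I_N(\xi;\tau)&=(1-p^N)\sum_{i,j}\vc_i^N\,\sk_{\pc}(\tau v_j,p^N)\,H_{i,j}(p^{-N}).\label{int2}
\end{align}
\end{thm}

It is proved in Appendices \ref{app:B} and \ref{app:C}. We apply it to each coefficient of each matrix element of $\cV$.

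\begin{cor}\label{cor:H}
There are Laurent series $\bH_{i,j}(z)$ in $q^{-1}$ with values in $\operatorname{End}W$, whose coefficients have the form \eqref{H}, such that \eqref{int1} and \eqref{int2} hold with $\G_M(\tau)$, $\Gc_N(\tau)$, $\bH_{i,j}$ in place of $I_M$, $\check I_N$, $H_{i,j}$. \qed
\end{cor}

\subsection{Expansion at infinity}
For $\mu\in\Z$ put
\[
\bT_\mu(w)=\sum_{M\ge1}w^M\,\G_{\mu,M}.
\]
Given polynomials $C_\zeta(k)$, we write $f(k)\sim\sum_\zeta\zeta^kC_\zeta(k)$ if the following holds for each $\varepsilon>0$: only finitely many terms with $|\zeta|\ge\varepsilon$ are non-zero, and their sum differs from $f(k)$ by $O(\varepsilon^k)$ as $k\to+\infty$ through the integers. The $C_\zeta$ are uniquely determined by $f$.

We can now state the main theorem.

\begin{thm}\label{thm:main}
The following holds coefficientwise in $q^{-1}$. The series $\bT_\mu(w)$ converges near $w=0$ and extends meromorphically to $\C$, with poles in $\bigcup_jv_j^{-1}\pc^\Z$. For $w\ne0$ outside this set there is an expansion
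\[
\bT_\mu(\pc^{-k}w)\sim\sum_{\zeta\in p^\Z\pc^\Z}\zeta^k\,\mathbf C_\zeta(w,k),
\]
and for every $N\ge1$
\begin{equation}\label{main}
\mathbf C_{p^N}(w,k)=-p^{-N}\gamma_{\mu-N}\,\Gc_N(w).
\end{equation}
The same is true with the two families interchanged.
\end{thm}

The proof is in Appendix \ref{app:D}.

\begin{cor}
The operators $\G_{\mu,M}$ and the operators $\Gc_{\nu,N}$, $M,N\ge1$, have the same linear span in $\operatorname{End}W\otimes\C((q^{-1}))$. In particular, $[\G_{\mu,M},\Gc_{\nu,N}]=0$.
\end{cor}
\begin{proof}
A linear functional which vanishes on all $\G_{\mu,M}$ vanishes on all $\bT_\mu(w)$, hence on the left side of \eqref{main}. Choosing $\mu$ with $\gamma_{\mu-N}\ne0$, we see that it vanishes on $\Gc_N(w)$. The converse follows by symmetry. The last claim holds because the $\G_{\mu,M}$ commute with each other. All the series converge, so it holds for numerical $q$ too.
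\end{proof}

\begin{rem}{\rm
For $m=n=1$ and $W$ the vacuum line, the Cauchy identity and Appendix \ref{app:C} give
\[
\bH(z)=\phi(z)\check\phi(1/z)\sum_\lambda q_3^{|\lambda|}R_\lambda(z),
\]
with $R_\lambda$ as in \eqref{Rlam}. At $z=\pc^M$ this is the formula of \cite{H}. The pole $z=\pc^ap^{-b}$ first appears at order $q_3^{ab}$. These poles accumulate in $\C^\times$, which is why we work order by order.
}\end{rem}

\appendix

\section{Contractions}\label{app:A}

We prove Proposition \ref{prop:IM}. Here a \emph{constant} is a non-zero scalar which may depend on $\mu$ and $M$, but not on the splitting or on the vector acted upon.

Let $m\ge2$, and expand each $\bF_i$ in \eqref{FJM} as a sum over $j$. In a given term, let $X_{i,j}$ consist of the numbers $q_1^ix$, where $x$ runs over the arguments of the summands of type $(i,j)$. This identifies the terms with the splittings in \eqref{I}, and the contours agree. By \eqref{B}, the normal ordered oscillator part is $:e^{\sa[Z]}:$. By the triple product identity, the sum over $\beta$ is a constant times the coefficient of $\tau^\mu$ in $\prod_i\theta_p(\tau\vc_i\det(X_{i+1}-X_i))$. The last factors in \eqref{V} contribute a constant: their commutation with a current does not depend on $j$, and their product over $i$ is $1$.

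Consider a summand of type $(i,j)$ with argument $x$, and one of type $(k,l)$ with argument $x'$ to its right. Their oscillator contraction is
\[
\exp\sum_{r>0}\frac{(1+q_2^{-r})\delta_{i,k}-q_1^r\delta_{i+1,k}-q_3^r\delta_{i-1,k}}{r}\cdot
\frac{q_2^rp^{r\delta(j\ge l)}-p^{r\delta(j>l)}}{1-p^r}\Bigl(\frac{x'}x\Bigr)^r,
\]
as in \cite[Table 6]{FJM}. Row indices are taken modulo $m$, and $\delta(P)$ is the truth value of $P$. The zero mode contraction is $1$ if $j<l$. For $j=l$ and $j>l$ it is, respectively,
\[
(q^jd^ix)^{\delta_{i,k}-\delta_{i+1,k}}(q^jd^{i'}x)^{\delta_{i,k}-\delta_{i-1,k}},\qquad
q^{\delta_{i+1,k}+\delta_{i-1,k}-2\delta_{i,k}}.
\]
On the other hand, the sum over $k$ in $\Omega$ telescopes:
\[
\Omega=\prod_{i,j}\prod_{l=j}^\infty\br{q_2^{-1}X_{i,l}}{X_{i,j}-X_{i+1,j}},\qquad X_{i,l+n}=pX_{i,l}.
\]

Multiply the contractions by the second line of \eqref{FJM}, and divide by the corresponding factors of the integrand of $I_M(\Omega)$. All infinite products cancel. Up to a constant, each variable of type $(i,j)$ leaves the factor $q^jx$. Each pair of variables $x,x'$, of types $(i,j)$ and $(k,l)$, leaves the following factor.
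\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
 & j<l & j=l & j>l\\ \hline
k=i & x/x' & q^{2j+2}d^{i+i'}xx' & x'/x\\ \hline
k\equiv i+1 & 1 & -(-1)^{\delta_{i,0}}q^{-j-1}d^{-i-1}/x' & -d^{-1}x/x'\\ \hline
\end{array}
\]
The first row is used once for each unordered pair. The second is used for each $i=0,\dots,m-1$, also when $m=2$.

We multiply these factors. Put $M_{i,j}=|X_{i,j}|$, so that $D_{i,j}=M_{i,j}-M_{i+1,j}$, and put $A=\sum_{i,j}\frac{i+1}2D_{i,j}^2-\sigma$. Since $D$ has zero row and column sums,
\[
\sum_i\sum_{j>l}M_{i,j}D_{i,l}=-\sigma,\qquad
\sum_i\sum_{j>l}M_{i,j}M_{i+1,l}=\frac{mM^2}2-\frac12\sum_{i,j}M_{i,j}^2+\sigma .
\]
Using these identities we find the following, up to constants.
\begin{enumerate}
\item A variable of type $(i,j)$ has exponent $\sum_{l<j}(D_{i-1,l}-D_{i,l})$. These powers multiply to $q_1^{-A}\prod_{i,j}(\det Z_{i,j})^{-\sum_{l<j}D_{i,l}}$.
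\item The exponent of $d=qq_1$ is $A$, and that of $q$ is $\sum_{i,j}\frac{j+1}2D_{i,j}^2$.
\item In column $j$ the lattice operators give $\prod_ie^{D_{i,j}\e_{i,j}}$, times $-1$ to the power $\sum_i\binom{M_{i,j}}2+M_{0,j}(M_{1,j}-M_{0,j})$. With the signs from the table, the total sign is $(-1)^{\sigma+\frac12\sum D_{i,j}^2}$. Reordering by rows removes $(-1)^\sigma$.
\item The factors which contain $\partial$ give $\prod_{i,j}(\det Z_{i,j})^{\partial_{i,j}}$, the part of $q^Q$ which contains $\partial$, and $\prod_jq^{\check\se_jM_{0,j}}$. The last factor changes $u_j$ into $v_j$.
\end{enumerate}
Altogether we obtain $\cV$, which proves the claim for $\G_{\mu,M}$. For $m=1$ the same cancellation leaves the factor $1$ for each pair. Then $D=0$, and the zero modes give $\prod_jv_j^{M_{0,j}}(\det Z_{0,j})^{\partial_{0,j}}$, as required.

Finally, $\Omega$, $\sa[Z]$ and $Q$ are invariant under transposition, while $e^D$ is multiplied by $(-1)^\sigma$. By \eqref{rho}, the transpose of $\cV$ is $\rho\cV$. This proves the claim for $\Gc_{\nu,N}$. \qed

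\section{Fusion of columns}\label{app:B}

\subsection{Column functions}
Let $\cT$ be the space of test functions of a single column $Z=(Z_0,\dots,Z_{m-1})$, where now any charge $D\in\Z^m$ with zero sum is allowed. Every test function of the matrix is a sum of products $\xi_0\otimes\dots\otimes\xi_{n-1}$, where the charges of the $\xi_j\in\cT$ add up to zero. Let $\one\in\cT$ be the function $1$ of charge zero, and put $z=\prod_i(\det Z_i)^{-1}$.

Throughout this appendix, $m$-tuples of alphabets are extended by $Z_{i+m}=\pc Z_i$. Let $Z^{i,w}$ be obtained by subtracting the point $w$ from $Z_i$ and adding it to $Z_{i-1}$. For $i=0$ this means adding $\pc w$ to $Z_{m-1}$. For $s\in\Z$ define
\begin{align*}
(L_{i,s}\xi)[Z]&=\mathrm{CT}_w\ w^s\bigl(\br w{Z_{i-1}}_0-\br w{Z_{i-1}}_\infty\bigr)\,\xi[Z^{i,w}],\\
(L'_{i,s}\xi)[Z]&=\mathrm{CT}_w\ w^s\bigl(\br{Z_i}w^{-1}_\infty-\br{Z_i}w^{-1}_0\bigr)\,\xi[Z^{i,w}].
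\end{align*}
Here $\mathrm{CT}$ is the constant term, and the subscript shows where we expand in $w$. The coefficients of the expansions are polynomials in the power sums and $\det^{\pm1}$. Since $\xi[Z^{i,w}]$ is a Laurent polynomial in $w$, both operators act on $\cT$. When $Z$ is specialized, each constant term is a sum of residues in $\C^\times$.

\begin{lem}\label{lem:span}
The space $\cT$ is spanned by the elements $L_{i_1,s_1}\cdots L_{i_r,s_r}(z^c\one)$, $r\ge0$, $c\in\Z$.
\end{lem}
\begin{proof}
Let $\cS$ be their span, and set $\deg\pi_{\pm r}=r$. For $\kappa\in\Z^m$, let $\cT(D,\kappa,t)$ consist of the functions $g\prod_i(\det Z_i)^{\kappa_i}$ of charge $D$, where $g$ is a polynomial of degree at most $t$ in the power sums. Define $h^\pm_{i,s}$ by
\[
\sum_sh^\pm_{i,s}w^s=\exp\Bigl(-\sum_{r>0}\pi_{\pm r}(Z_i)\frac{w^r}r\Bigr).
\]
Let $\varepsilon_i$, $i\in\Z/m\Z$, be the standard basis of $\Z^m$. Any $f\in\cT(D,\kappa,t)$ is a finite sum $f[Z]=\sum_aw^af_a[Z^{i+1,w}]$ with $f_a\in\cT(D+\varepsilon_i-\varepsilon_{i+1},\kappa,t)$. Therefore, for all $s\in\Z$,
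\begin{equation}\label{red}
\bigl(h^-_{i,s}-(-1)^{D_i}(\det Z_i)^{-1}h^+_{i,D_i-s}\bigr)f\ \in\ \sum_{s'}L_{i+1,s'}\,\cT(D+\varepsilon_i-\varepsilon_{i+1},\kappa,t),
\end{equation}
with $i+1$ taken modulo $m$.

If $D_i<0$ and $s=0$, the left side is $f$. So we can move a unit of negative charge around the cycle until it meets a positive charge, and repeat until $D=0$. Hence $\cT(0,\kappa,t)\subset\cS$ implies $\cT(D,\kappa,t)\subset\cS$ for all $D$.

Now take $D=0$. For $s=0$, \eqref{red} shows that $\cT(0,\kappa,0)\subset\cS$ implies $\cT(0,\kappa-\varepsilon_i,0)\subset\cS$. The inclusion holds for constant vectors $\kappa$, hence for all $\kappa$. Suppose that all functions of degree less than $t$ lie in $\cS$, and let $f$ be one of them, of charge zero. For $s\neq0$, \eqref{red} shows that $h^-_{i,|s|}f$ and $(\det Z_i)^{-1}h^+_{i,|s|}f$ lie in $\cS$. The $h^\pm_{i,s}$ generate the algebra of power sums, so all functions of degree $t$ lie in $\cS$.
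\end{proof}

\subsection{Two realizations}
We construct two associative algebras with product $\star$. Each has a function $z$, linear maps $\xi\mapsto\xi(v)$ from $\cT$ for $v\in\C^\times$, and operators $A\mapsto eA$, $A\mapsto Ae$ for each symbol $e=e_{i,s}$. We shall verify that
\begin{gather}
(L_{i,s}\xi)(v)=v^{\delta_{i,0}}\,e\,\xi(v),\qquad (L'_{i,s}\xi)(v)=v^{\delta_{i,0}}\,\xi(v)\,e,\label{R1}\\
(Ae)\star B=A\star(eB),\qquad (eA)\star B=e(A\star B),\label{R2}\\
(z\xi)(v)=z\cdot\xi(v)=\xi(\pc v),\qquad e\bigl(g(z)A\bigr)=g(\pc^{-\delta_{i,0}}z)\,eA .\label{R3}
\end{gather}

\smallskip
\noindent\emph{The shuffle realization.}
An element is a family of Laurent polynomials $A(X_0,\dots,X_{m-1})$, symmetric in each $X_i$, one for each choice of the sizes $|X_i|$. Put $z=\pc^{|X_0|}$ and
\begin{gather*}
(A\star B)(X)=\sum_{X_i=X_i'+X_i''}A(X')B(X'')\prod_i\br{X'_i-X'_{i+1}}{X_i''}^{-1},\\
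\xi(v)=v^{|X_0|}\,\xi[Z],\qquad Z_i=X_i-X_{i+1}.
\end{gather*}
The poles in the sum cancel by symmetry. Let $e_{i,s}$ act by left and right multiplication by the function $(1-\pc)^{\delta_{m,1}}x^s$ of one variable $x\in X_i$.

Both $\br w{Z_{i-1}}$ and $\br{Z_i}w^{-1}$ have simple poles at the points $w\in X_i$. At such a point, $Z^{i,w}$ corresponds to deleting $w$ from $X_i$. Summing the residues gives \eqref{R1}. Properties \eqref{R2} and \eqref{R3} are clear. For $\xi=\xi_0\otimes\dots\otimes\xi_{n-1}$, the second line of \eqref{I} is
\begin{equation}\label{prod}
\Xi=\xi_0(v_0)\star\dots\star\xi_{n-1}(v_{n-1}).
\end{equation}

\smallskip
\noindent\emph{The kernel realization.}
Fix $N\ge1$ and a generic $\tau$. A \emph{flag} $Y$ is a splitting $Y_*=Y_0+\dots+Y_{m-1}$ of a set of $N$ variables. Put $\{Y|Y'\}=\prod_{k<i}\br{Y_i}{Y'_k}$. An element is a function $A(Y,Y')$ of two flags. It is symmetric in each block, and holomorphic when every point of $Y_*$ is larger in modulus than every point of $Y'_*$. Put $z=\det(Y_*-Y'_*)$ and
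\begin{gather*}
(A\star B)(Y,Y'')=\int[dY'_*]_{\pc}\sum_{Y'}\frac{A(Y,Y')B(Y',Y'')}{\{Y'|Y'\}},\\
\xi(v)=\xi[Y'-Y]\,K_v,\qquad
K_v(Y,Y')=\frac{\{Y|Y'\}}{(Y'_*|Y_*)_{\pc}}\,\frac{\theta_{\pc}(\tau v/z)}{\theta_{\pc}(\tau v)}.
\end{gather*}
The set $Y'_*$ lies on a circle between $Y_*$ and $Y''_*$, and the sum is over its splittings.

In \eqref{Ic} we have $Y_{i,j}=Y_{i,0}+\sum_{l<j}Z_{i,l}$ and $\sum_jZ_{k,j}=pY_{k,0}-Y_{k,0}$. Hence
\[
\prod_j\prod_{k<i}\chi(Y_{i,j},Z_{k,j})=\rho\prod_{k<i}p^{-|Y_{i,0}||Y_{k,0}|}.
\]
So, with $\Xi$ now denoting the product \eqref{prod} of kernels,
\begin{equation}\label{trace}
\check I_N(\xi;\tau)=\int[dY_*]_{\pc}\sum_Y\ \prod_i\vc_i^{|Y_i|}\prod_{k<i}p^{|Y_i||Y_k|}\ \frac{\Xi(Y,pY)}{\{Y|Y\}}.
\end{equation}

Let $Y^{+y}$ be obtained by moving $y$ from $Y_{i-1}$ to $Y_i$, and $Y^{-y}$ by moving $y$ from $Y_i$ to $Y_{i-1}$. For $i=0$ these moves exchange $\pc y\in Y_{m-1}$ and $y\in Y_0$. Define
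\begin{align*}
(e_{i,s}A)(Y,Y')&=\sum_{y\in Y_{i-1}}\frac{\alpha\,y^s}{\br y{Y_{i-1}-y}}\,A(Y^{+y},Y'),\\
(Ae_{i,s})(Y,Y')&=\sum_{y\in Y'_i}\frac{\alpha'\,y^s}{\br{Y'_i-y}y}\,A(Y,(Y')^{-y}).
\end{align*}
Here $\alpha=\alpha'=1$ for $i\neq0$. For $i=0$ we take $\alpha=-\tau\chi(\pc y,Y_*)$ and $\alpha'=-\tau\chi(Y'_*,y)$. Again the poles cancel by symmetry. From $\theta_{\pc}(\pc x)=-x^{-1}\theta_{\pc}(x)$ we get
\[
\frac{K_v(Y^{+y},Y')}{K_v(Y,Y')}=\frac{\br y{Y'_{i-1}}}{v^{\delta_{i,0}}\alpha},\qquad
\frac{K_v(Y,(Y')^{-y})}{K_v(Y,Y')}=\frac{\br{Y_i}y}{v^{\delta_{i,0}}\alpha'}.
\]
For $Z=Y'-Y$, the poles of $\br w{Z_{i-1}}$ lie in $Y_{i-1}$, and those of $\br{Z_i}w^{-1}$ in $Y'_i$. Summing the residues gives \eqref{R1}. Property \eqref{R3} and the second identity in \eqref{R2} are clear.

It remains to compare $(Ae)\star B$ with $A\star(eB)$. On each side, single out the variable $y$ which is moved, and let $U$ be the flag formed by the other $N-1$ integration variables. On both sides $A$ is evaluated with $y$ in block $i-1$, and $B$ with $y$ in block $i$. The remaining factor is also the same. It is $(\pc;\pc)_\infty\,y^s/\{U|U\}$ times
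\[
\frac{(y|U_*)_{\pc}\,(U_*|y)_{\pc}}{\prod_{k<i}\br y{U_k}\prod_{k\ge i}\br{U_k}y}\quad(i\ne0),\qquad
\tau\,(\pc y|U_*)_{\pc}\,(U_*|y)_{\pc}\quad(i=0).
\]
For $i\ne0$ the contours agree. For $i=0$ they are $|y|=r$ and $|\pc y|=r$, where $r$ is the radius for $Y'_*$. In the annulus between them, $A$ is evaluated at $\pc y$ with $|\pc y|\le r$, and $B$ at $y$ with $|y|\ge r$. So the integrand is holomorphic there, and \eqref{R2} follows.

\subsection{Products}

\begin{lem}\label{lem:one}
In both realizations, for all $c\in\Z^n$,
\[
\one(\pc^{c_0}v_0)\star\dots\star\one(\pc^{c_{n-1}}v_{n-1})=\sum_j\frac{\phi^c_j(z)}{\phi(z)}\,\one(v_j).
\]
\end{lem}
\begin{proof}
For flags with the same block sizes we have the classical interpolation identity
\begin{equation}\label{syl}
\sum_{Y'}\frac{\{Y|Y'\}\{Y'|Y''\}}{\{Y'|Y'\}}=\{Y|Y''\}.
\end{equation}
Indeed, the left side is a symmetric Laurent polynomial in $Y'_*$. It is bounded when any of these variables tends to $0$ or $\infty$, so it does not depend on them. At $Y'_*=Y_*$ only the term $Y'=Y$ survives.

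\emph{Shuffle realization.} Let all $|X_i|=M$. Only splittings with $|X_{i,j}|=M_j$ independent of $i$ contribute. Sum over the splittings of $X_1,\dots,X_{m-1}$ by \eqref{syl}, with $n$ blocks in reverse order. What remains is
\[
\sum_{X_0=\sum X_{0,j}}\ \prod_{l<j}\frac{\br{\pc X_{0,l}}{X_{0,j}}}{\br{X_{0,l}}{X_{0,j}}}
=\frac{(\pc;\pc)_M}{\prod_j(\pc;\pc)_{M_j}}.
\]
To see this equality, note that the sum is constant by the same argument, and that for widely separated variables it counts inversions. So the product in the lemma is $(\pc;\pc)_M=1/\phi(\pc^M)$ times the coefficient of $w^M$ in $\Phi^c$. Now apply Lemma \ref{lem:phi}.

\emph{Kernel realization.} Let $P_\lambda$ be the Macdonald polynomials with parameters $(\pc,0)$ in $N$ variables. Extend them to dominant $\lambda\in\Z^N$ by $P_{\lambda+(1^N)}=\det\cdot P_\lambda$. By \cite[VI, (4.13), (9.5), \S9 Ex.~1(d)]{M},
\begin{gather*}
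\int[dY_*]_{\pc}\,P_\lambda(Y_*)P_\nu(Y_*^{-1})=\delta_{\lambda,\nu}\,n_\lambda,\qquad
n_\lambda=(\pc;\pc)_\infty\prod_{a<N}(\pc;\pc)_{\lambda_a-\lambda_{a+1}},\\
\frac1{(Y'_*|Y_*)_{\pc}}=\sum_{s\ge0}\frac{(\pc;\pc)_\infty}{(\pc;\pc)_s}\,\Pi_s,\qquad
\Pi_s=\sum_{\lambda_N=s}\frac{P_\lambda(Y'_*)P_\lambda(Y_*^{-1})}{n_\lambda}.
\end{gather*}
By orthogonality and \eqref{syl}, the kernels $\{Y|Y'\}\Pi_s$, $s\in\Z$, supported on flags with equal block sizes, are orthogonal idempotents. Since $\Pi_s=z^{-s}\Pi_0$, the sum over $s\ge0$ equals $(\pc;\pc)_\infty\Pi_0/(z^{-1};\pc)_\infty$. Hence
\[
\one(v)=\phi(z)\,\sk_{\pc}(\tau v,1/z)\,\{Y|Y'\}\Pi_0
=\sum_{s\in\Z}\frac{\{Y|Y'\}\Pi_s}{(\tau v\pc^s;\pc)_\infty},
\]
where the second equality is \eqref{bil} with $n=1$. So the product in the lemma is $\sum_s\Phi^c(\tau\pc^s)\{Y|Y'\}\Pi_s$, and \eqref{bil} finishes the proof.
\end{proof}

\begin{prop}\label{prop:fusion}
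The product \eqref{prod} is a finite linear combination of expressions
\begin{equation}\label{fused}
\sum_jv_j^{-a}\,\frac{\phi_j^c(\pc^{-a}z)}{\phi(\pc^{-a}z)}\ \eta(v_j),
\end{equation}
where $a\ge0$, $c\in\Z^n$, and $\eta\in\cT$ has charge zero. The combination is the same in both realizations and for all $N,\tau$. In the shuffle realization, $\eta(v)$ vanishes when $|X_0|<a$, and \eqref{fused} is read as zero there.
\end{prop}
\begin{proof}
By Lemma \ref{lem:span}, \eqref{R1} and \eqref{R3}, the last factor of \eqref{prod} is a combination of words in the $e_{i,s}$ applied to elements $\one(\pc^{c_{n-1}}v_{n-1})$. Move each word onto the preceding factor by \eqref{R2}. By \eqref{R1}, that factor is again of the form $\xi'(v_{n-2})$, so we can repeat the step. In the end $\Xi$ is a combination of words applied to the products of Lemma \ref{lem:one}. The coefficients were computed in $\cT$, so they do not depend on the realization. Each word has total charge zero.

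Take such a word, with $a$ letters of the form $e_{0,s}$. Let $\eta$ be the corresponding word in the $L_{i,s}$ applied to $\one$. Then Lemma \ref{lem:one}, \eqref{R3} and \eqref{R1} give \eqref{fused}. In the shuffle realization each letter $e_{0,s}$ adds a variable to $X_0$, which proves the last claim.
\end{proof}

\section{Proof of Theorem \ref{thm:core}}\label{app:C}

\subsection{The case $m=n=1$}
In this subsection $P_\lambda,Q_\lambda$ are the Macdonald symmetric functions with parameters $(p,\pc)$. Put
\begin{equation}\label{Rlam}
R_\lambda(z)=\prod_{a\ge1}\prod_{b=1}^{\lambda_a}\frac{1-z\,p^{b-1}\pc^{1-a}}{1-z\,p^b\pc^{-a}}.
\end{equation}
For $|X|=M$, the norm formula \cite[VI, \S9 Ex.~1(d)]{M} reads
\begin{equation}\label{norm}
\int\frac{[dX]_p}{(\pc X|X)_p}\,P_\lambda(X)Q_\nu(X^{-1})
=\delta_{\lambda,\nu}\,\frac{(p;p)_\infty\,R_\lambda(\pc^M)}{(\pc;\pc)_M\,(p\pc^M;p)_\infty};
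\end{equation}
see also \cite[Section 2.2]{H}. The test functions are spanned by $\xi=(\det Z)^{-c}P_\lambda Q_\nu$, $c\in\Z$. Here the $r$th power sum is replaced by $\pi_r(Z)/(1-\pc^r)$ in $P_\lambda$, and by $\pi_{-r}(Z)/(1-\pc^{-r})$ in $Q_\nu$. We take
\[
H(z)=\delta_{\lambda,\nu}\,z^cR_\lambda(z)\,\phi(z)\,\check\phi(1/z),
\]
which is regular at the required points.

For $Z=X-\pc X$ we have $\xi=\pc^{cM}P_\lambda(X)Q_\nu(X^{-1})$, and \eqref{norm} gives \eqref{int1}.

For $Z=pY-Y$ the two power sums become
\[
-\frac{1-p^r}{1-\pc^r}\,\pi_r(Y),\qquad -\Bigl(\frac{\pc}p\Bigr)^r\frac{1-p^r}{1-\pc^r}\,\pi_{-r}(Y).
\]
By Macdonald's duality \cite[VI, (5.1)]{M}, multiplying the $r$th power sum by $(-1)^{r-1}(1-p^r)/(1-\pc^r)$ sends $P_\lambda,Q_\lambda$ to $\check Q_{\lambda'},\check P_{\lambda'}$. The check means that $p$ and $\pc$ are exchanged. Thus
\[
\xi=p^{-cN}(-1)^{|\lambda|+|\nu|}(\pc/p)^{|\nu|}\,\check Q_{\lambda'}(Y)\check P_{\nu'}(Y^{-1}).
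\]
From \eqref{Rlam} we have $(\pc/p)^{|\lambda|}\check R_{\lambda'}(1/z)=R_\lambda(z)$. So the transpose of \eqref{norm} gives \eqref{int2}.

\subsection{From $(m,1)$ to $(m,n)$}
Assume the theorem for $(m,1)$, with the same $p,\pc,\vc_i$. In that case the parameter $v_0$ enters $I_M$ only through $v_0^M$, and $\check I_N$ only through $\sk_{\pc}(\tau v_0,p^N)$. So for $\eta\in\cT$ of charge zero, one set of functions $H^\eta_i(z)$ serves for all $v_0$.

Let $\xi=\xi_0\otimes\dots\otimes\xi_{n-1}$. With each term \eqref{fused} associate the functions
\begin{equation}\label{Hij}
v_j^{-a}\,\phi_j^c(\pc^{-a}z)\,\frac{H_i^\eta(z)}{\phi(\pc^{-a}z)}.
\end{equation}
Let $H_{i,j}$ be their linear combination, with the coefficients from Proposition \ref{prop:fusion}. The ratios $\phi(\pc^{-a'}z)/\phi(\pc^{-a}z)$ are rational, with poles in $\pc^\Z$. Together with \eqref{shift}, this shows that $H_{i,j}$ has the form \eqref{H}.

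The zeros of $\phi(\pc^{-a}z)$ are simple and lie at $z=\pc^t$, $t<a$. So \eqref{Hij} is regular at $z=p^{-N}$, and at $z=\pc^M$ for $M\ge\max(a,1)$. Insert \eqref{fused} into \eqref{trace}, where $z=p^{-N}$. This gives \eqref{int2}. Insert it into \eqref{I}, where $z=\pc^M$. This shows that a term with $a\le M$ contributes equally to both sides of \eqref{int1}.

Let $1\le M<a$. The term contributes zero to the left side of \eqref{int1}, and $I_M(\eta;\tau)=0$. The functions $\sk_p(\tau\vc_i,\pc^M)$ of $\tau$ have distinct poles, so $H_i^\eta(\pc^M)=0$ for all $i$. Therefore \eqref{Hij} is regular at $z=\pc^M$. Its contribution to the right side is a multiple of $\sum_jv_j^{M-a}\phi^c_j(\pc^{M-a})$, which is zero by Lemma \ref{lem:phi}. This proves the theorem for $(m,n)$.

\subsection{Conclusion}
The two previous subsections prove the theorem for one row and any number of columns. In that case $\rho=1$, so transposition exchanges \eqref{I} and \eqref{Ic}. Replacing $z$ by $1/z$, we obtain the theorem for $(m,1)$. A second application of the previous subsection gives it for $(m,n)$. \qed

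\section{Proof of Theorem \ref{thm:main}}\label{app:D}

We work with a fixed coefficient in $q^{-1}$. Let $\mathbf J_j(z)$ be the coefficient of $\tau^\mu$ in
\[
(1-z)\,\Theta(\tau)\sum_i\sk_p(\tau\vc_i,z)\,\bH_{i,j}(z),
\]
which is holomorphic in $\tau\in\C^\times$. The function $\mathbf J_j$ is meromorphic on $\C^\times$, with poles in $p^\Z\pc^\Z$. Corollary \ref{cor:H} and the quasi-periodicity of $\sk_p$ give
\begin{gather}
\G_{\mu,M}=\sum_jv_j^M\,\mathbf J_j(\pc^M),\label{D1}\\
\lim_{z\to p^{-N}}(1-p^Nz)\,\mathbf J_j(z)=(1-p^{-N})\,\gamma_{\mu-N}\sum_i\vc_i^N\,\bH_{i,j}(p^{-N}).\label{D2}
\end{gather}

We claim that $\mathbf J_j$ is meromorphic at $z=0$. By the transpose of \eqref{bil}, for $0<|z|<1$,
\[
\sum_i\sk_p(\tau\vc_i,z)\,\vc_i^{-b}\check\phi_i(p^{-b}z^{-1})=\tau^b\sum_{s\in\Z}(p^bz)^s\,\check\Phi(\tau p^s).
\]
The product
\[
\Theta(\tau)\check\Phi(\tau p^s)=\prod_i(-\tau\vc_i)^sp^{s(s-1)/2}\bigl(p^{1-s}/(\tau\vc_i);p\bigr)_\infty
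\]
contains only powers of $\tau$ with exponent at most $ms$. So only the terms with $s\ge(\mu-b)/m$ contribute to the coefficient of $\tau^\mu$. The claim now follows from \eqref{H}. By \eqref{D1}, the $\G_{\mu,M}$ grow at most geometrically in $M$, so $\bT_\mu$ converges near $0$.

For $w\ne0$ outside $\bigcup_jv_j^{-1}\pc^\Z$, consider the form
\[
\omega_w=\sum_j\sk_{\pc}(wv_j,1/z)\,\mathbf J_j(z)\,\frac{dz}z .
\]
By \eqref{D1}, its residue at $z=\pc^M$ is $w^M\G_{\mu,M}$ for $M\ge1$. Choose $r\notin|\pc|^\Z$, $0<r<1$, such that no $\mathbf J_j$ has a pole in $0<|z|\le r$. For small $w$, the integral of $\omega_w$ over $|z|=r|\pc|^t$ tends to zero as $t\to\infty$. Hence
\[
\bT_\mu(w)=\frac1{2\pi\sqrt{-1}}\oint_{|z|=r}\omega_w\ +\sum_{M\ge1,\ |\pc|^M>r}\operatorname*{Res}_{z=\pc^M}\omega_w .
\]
The right side provides the meromorphic continuation in $w$.

Replacing $w$ by $\pc^{-k}w$ multiplies $\omega_w$ by $z^{-k}$. Move the contour to a circle $|z|=R>1$ which avoids the poles. The residues at $z=\pc^M$, $M\ge1$, cancel, and we obtain
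\[
\bT_\mu(\pc^{-k}w)=-\sum_{z_0}\operatorname*{Res}_{z=z_0}z^{-k}\omega_w+O(R^{-k}).
\]
Here $z_0$ runs over the remaining poles in $r<|z|<R$. This is the required expansion, with $\zeta=1/z_0$. The pole $z_0=p^{-N}$ is at most simple. By \eqref{D2} and \eqref{int2},
\[
\mathbf C_{p^N}(w,k)=(1-p^{-N})\,\gamma_{\mu-N}\sum_{i,j}\vc_i^N\,\sk_{\pc}(wv_j,p^N)\,\bH_{i,j}(p^{-N})
=-p^{-N}\gamma_{\mu-N}\,\Gc_N(w).
\]
We have used only Corollary \ref{cor:H}, which is symmetric under transposition and $z\mapsto1/z$. So the same proof applies with the two families interchanged. \qed

\begin{thebibliography}{FKSW}

\bibitem[BLZ]{BLZ} V. Bazhanov, S. Lukyanov and A. Zamolodchikov,
{\it Integrable structure of conformal field theory, quantum KdV theory and thermodynamic Bethe ansatz},
Commun. Math. Phys. {\bf 177} (1996), 381--398.

\bibitem[FJM]{FJM} B. Feigin, M. Jimbo and E. Mukhin,
{\it The $(\gl_m,\gl_n)$ duality in the quantum toroidal setting},
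Commun. Math. Phys. {\bf 367} (2019), 455--481.

\bibitem[FJM1]{FJM1} B. Feigin, M. Jimbo and E. Mukhin,
{\it Integrals of motion from quantum toroidal algebras},
J. Phys. A {\bf 50} (2017), 464001.

\bibitem[FKSW]{FKSW} B. Feigin, T. Kojima, J. Shiraishi and H. Watanabe,
{\it The integrals of motion for the deformed Virasoro algebra}, arXiv:0705.0427.

\bibitem[FO]{FO} B. Feigin and A. Odesskii,
{\it Vector bundles on an elliptic curve and Sklyanin algebras},
Amer. Math. Soc. Transl. Ser. 2 {\bf 185} (1998), 65--84.

\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin,
{\it On a class of representations of the Yangian and moduli space of monopoles},
Commun. Math. Phys. {\bf 260} (2005), 511--525.

\bibitem[GL]{GL} D. Gaiotto and J. H. Lee,
{\it The giant graviton expansion}, arXiv:2109.02545.

\bibitem[H]{H} Y. Hatsuda,
{\it Deformed Schur indices and Macdonald polynomials}, arXiv:2503.03952.

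\bibitem[JK]{JK} M. Jimbo and T. Kojima,
{\it Integrals of motion for the deformed $W$-algebra $W_{q,t}(D_l)$}, arXiv:2611.10580.

\bibitem[KS]{KS} T. Kojima and J. Shiraishi,
{\it The integrals of motion for the deformed $W$ algebra $W_{q,t}(\widehat{\mathfrak{sl}}_N)$ II: Proof of the commutation relations},
Commun. Math. Phys. {\bf 283} (2008), 795--851.

\bibitem[M]{M} I. G. Macdonald,
{\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MTV]{MTV} E. Mukhin, V. Tarasov and A. Varchenko,
{\it A generalization of the Capelli identity},
Progr. Math. {\bf 270} (2009), 383--398.

\bibitem[SV]{SV} A. Sergeev and A. Veselov,
{\it Deformed Macdonald--Ruijsenaars operators and super Macdonald polynomials},
Commun. Math. Phys. {\bf 288} (2009), 653--675.

\end{thebibliography}
\end{document}
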